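\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-2}
\usepackage{physics}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Eexp}{E_{\mathrm{exp}}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}

\title{Minimum work for the generation of entanglement at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several protocols are known to generate, at zero temperature, the states of least energy for a given entanglement. Here we find what entanglement costs when both the protocol and the target state are optimized. For two noninteracting systems of arbitrary finite dimension at any temperature $T$, preparing from $n$ copies a state that yields the entanglement $n\E$ with fidelity $F$ requires the work $nFw(\E)+O(\ln n)$, where $w$ is an explicit sum of two local terms. The price is $2k_BT\ln 2$ per ebit as long as $\E$ exceeds neither local thermal entropy. The lower bound holds for every protocol, and a single thermalization with a suitable interaction attains it. We also obtain the exact asymptotic cost of unitary protocols. Unless the two spectra are proportional, the optimal protocols are strictly cheaper than any preparation of minimum energy entangled states copy by copy. For one copy at zero temperature, we find the cheapest interaction that does not reduce the gap. With it, minimum energy entangled states cost at most $3/2$ times the optimum, and the fraction of equally entangled states that are cheaper vanishes as the dimension grows.
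\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a resource for quantum technologies~\cite{RMP}, and two noninteracting systems in equilibrium can acquire it only if energy is supplied. The pure states of least energy at fixed entanglement, called minimum energy entangled states (MEESs), were found in Refs.~\cite{Bounds,Bakh}. Piccione, Militello, Napoli, and Bellomo~\cite{Gen} studied their generation. They gave three unitary operators and five interaction terms. The interactions are used in a protocol~\cite{Work} in which the coupling is turned on, the system relaxes at zero temperature, and the coupling is turned off. Their numerical comparison indicated that MEESs are almost the cheapest targets. This leaves open how far those protocols are from the optimum, and what the optimum is at finite temperature, where mixed states must be considered.

At finite temperature, the cost of mutual information is well studied~\cite{Huber,Bruschi,Bakh}. In particular, Bruschi \emph{et al.}~\cite{Bruschi} found a linear regime followed by a more expensive one. For entanglement, the optimizations in Refs.~\cite{Huber,Bruschi} concern two qubits or two field modes, and Ref.~\cite{Bruschi} regards the problem for arbitrary systems as seemingly intractable. More recent works bound pure-state entanglement by thermal entropies, tightly in reflection-symmetric systems~\cite{Garratt}, and bound the energy consumed in distributing entanglement through a noisy channel~\cite{Horo}.

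In this paper we solve the problem for distillable entanglement and many copies, for arbitrary finite spectra, at every temperature and every fidelity. The main result is Theorem~\ref{th:main}, which gives the minimum work over all protocols up to a logarithmic term and shows that one thermalization attains it. Theorem~\ref{th:unitary} gives the asymptotic optimum when no bath is used. Theorem~\ref{th:zero} solves exactly the single-copy, zero-temperature problem of Ref.~\cite{Gen}, for interactions that do not reduce the gap, and proves a quantitative form of the numerical observation made there.

Section~\ref{sec:back} fixes the setting, and Sec.~\ref{sec:bounds} presents a general lower bound and the states that approach it. Sections~\ref{sec:unitary} and~\ref{sec:therm} treat the unitary and the thermalization approach. Section~\ref{sec:example} compares the costs for a $3\times4$ system, and Sec.~\ref{sec:concl} concludes. The longer proofs are in the appendices.

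\section{\label{sec:back}Background and formulation of the problem}

The system $S$ has parts $A$ and $B$, with dimensions $2\le N_A\le N_B$ and $N_S=N_AN_B$. Its Hamiltonian is $H_0=H_A+H_B$, where
\begin{equation}
H_X=\sum_{j=0}^{N_X-1}X_j\dyad{X_j},\quad 0=X_0<X_1\le X_2\le\cdots
\end{equation}
for $X=A,B$. The gap of $H_0$ is $\Delta=\min(A_1,B_1)$. We write $E_j=A_j+B_j$ and $\ket{E_j}=\ket{A_jB_j}$, set $k_B=1$, and use natural logarithms. Up to phases, the MEES with entropy of entanglement $\E$ is~\cite{Bounds,Bakh}
\begin{equation}
\ket{\psi_g}=\sum_{j=0}^{N_A-1}\sqrt{\lambda_j}\ket{E_j},\qquad \lambda_j\propto e^{-\beta_gE_j},
\end{equation}
where $\beta_g\ge0$ is fixed by $\E$. Its energy is denoted by $E_g$.

Let $\tau_X(t)$ be the Gibbs state of $X$ at temperature $t$. We call its energy $u_X(t)$, its entropy $s_X(t)$, and its free energy $f_X(t)=u_X(t)-ts_X(t)$. The initial state is $\tau=\tau_A(T)\otimes\tau_B(T)$, with energy $u_0$, entropy $s_0$, and free energy $f_0$. At $T=0$ it is $\dyad{E_0}$, and $u_0=s_0=f_0=0$.

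A protocol may act arbitrarily on $S$ and on a bath at temperature $T$. By the second law~\cite{Bruschi}, the average energy $\Eexp$ expended to prepare a state $\rho$ satisfies
\begin{equation}\label{eq:second}
\Eexp\ge\W(\rho):=\Tr(\rho H_0)-TS(\rho)-f_0 .
\end{equation}
For $T>0$ one has $\W(\rho)=TD(\rho\|\tau)$, where $D$ is the relative entropy.

We quantify entanglement operationally. Let $\Phi_K$ be the projector onto $\sum_{r=0}^{K-1}\ket{rr}/\sqrt K$. We call $\rho$ a \emph{$(K,F)$ state} if local operations and classical communication (LOCC) can turn it into a state $\sigma$ with $\Tr(\sigma\Phi_K)\ge F$. The LOCC step only certifies the entanglement, and its cost is not counted. For $n$ copies of $S$ we take $K=\lceil e^{n\E}\rceil$.

For $0<\E<\ln N_A$, let $\vartheta_X$ be the temperature at which $s_X(\vartheta_X)=\E$, and define
\begin{gather}
T_X=\max(T,\vartheta_X),\label{eq:TX}\\
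w(\E)=\sum_{X=A,B}\left[T_X\E+f_X(T_X)-f_X(T)\right].\label{eq:w}
\end{gather}
The contribution of $X$ to $w$ equals $T\E$ if $\E\le s_X(T)$, and $u_X(\vartheta_X)-f_X(T)$ otherwise.

\section{\label{sec:bounds}Bounds on the work}

\subsection{A lower bound for every protocol}

Let $h(F)=-F\ln F-(1-F)\ln(1-F)$.

\begin{theorem}\label{th:lower}
Let $T\ge0$ and $0<F\le1$. Let $T_A,T_B$ be any positive numbers not smaller than $T$, and put $\Theta=T_A+T_B$. Every $(K,F)$ state satisfies
\begin{multline}\label{eq:lower}
\W(\rho)\ge F\left[\Theta\ln K+f_A(T_A)+f_B(T_B)-f_0\right]\\-\Theta h(F).
\end{multline}
This remains true if LOCC is replaced by channels that completely preserve the positivity of the partial transpose (PPT).
\end{theorem}

The proof, in Appendix~\ref{app:lower}, rests on a weighted norm inequality for the partial transpose. Free energies are additive, so for $n$ copies the choice~\eqref{eq:TX} gives
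\begin{equation}\label{eq:lowern}
\W(\rho)\ge nFw(\E)-\Theta h(F),
\end{equation}
with $\Theta$ independent of $n$.

The limit $n\to\infty$, $F\to1$ of this bound can also be assembled from known facts. One splits $\W$ into local free energies and $T$ times the mutual information~\cite{Bruschi}. One then uses that distillable entanglement is at most each local entropy and at most half the mutual information. The last bound follows from squashed entanglement~\cite{CW}, which Lami has shown to bound PPT distillation as well~\cite{Lami}. What Theorem~\ref{th:lower} adds is a bound for finite systems with the correct dependence on $F$, including the regime in which a subsystem has to be heated.

\subsection{\label{sec:block}Block states}

Fix $2\le K\le N_A$. Group the levels of $X$ into consecutive blocks of $K$ levels, and identify $\ket{X_{mK+r}}$ with $\ket{r}\otimes\ket{m}$, for $0\le r<K$ and $0\le m<\lfloor N_X/K\rfloor$. Levels in an incomplete last block are not used. Let
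\begin{equation}
\tilde X_m=\frac1K\sum_{r=0}^{K-1}X_{mK+r},\qquad
\tilde f_X=-T\ln\sum_me^{-\tilde X_m/T},
\end{equation}
and let $\tilde\tau_X$ be the Gibbs state of the block label $m$ for the energies $\tilde X_m$. At $T=0$, $\tilde f_X=\tilde X_0$. The \emph{block state} is
\begin{equation}
\omega_K=\Phi_K\otimes\tilde\tau_A\otimes\tilde\tau_B .
\end{equation}
Discarding the block labels extracts $\Phi_K$ exactly, without communication.

\begin{theorem}\label{th:block}
(a) $\W(\omega_K)=\tilde f_A+\tilde f_B-f_0$. This is the minimum of $\W$ over all states that local channels turn exactly into $\Phi_K$.

(b) Let $T>0$, and let $\pi_X$ be the population of the lowest $K$ levels in $\tau_X(T)$. Then
\begin{equation}
\W(\omega_K)\le2T\ln K-T\ln\left[(1-\pi_A)(1-\pi_B)\right].
\end{equation}

(c) For $n$ copies, $0<\E<\ln N_A$, and $K=\lceil e^{n\E}\rceil$, one has $\W(\omega_K)\le nw(\E)+O(\ln n)$.
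\end{theorem}

The proof is in Appendix~\ref{app:block}. Theorem~\ref{th:lower} with $T_A=T_B=T$ gives $\W\ge2T\ln K$ for every $(K,1)$ state. By part (b), this is nearly attained already for one copy, whenever both thermal states are spread over many more than $K$ levels.

\section{\label{sec:unitary}The unitary transformation approach}

A unitary that maps $\tau$ to $\rho$ expends $\Eexp=\Tr(\rho H_0)-u_0$. For $T>0$ it cannot remove the initial entropy, which must be stored in the block labels. Let
\begin{equation}
\E_{\max}=\min\left\{\ln N_A,\tfrac12(\ln N_S-s_0)\right\}.
\end{equation}
For $0<\E<\E_{\max}$, define $T^*$ by
\begin{equation}\label{eq:Tstar}
\sum_{X=A,B}\max\{\E,s_X(T^*)\}=s_0+2\E .
\end{equation}
The left side is continuous and nondecreasing in $T^*$, and strictly increasing where it exceeds $2\E$. It is smaller than the right side at $T^*=T$ and larger as $T^*\to\infty$. There is therefore a unique solution, and $T^*>T$. Put $T_X^*=\max(T^*,\vartheta_X)$ and
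\begin{equation}
w_U(\E)=u_A(T_A^*)+u_B(T_B^*)-u_0 .
\end{equation}

\begin{theorem}\label{th:unitary}
Let $T>0$ and $0<F<1$. For $0<\E<\E_{\max}$, the least energy expended by a unitary that turns $\tau^{\otimes n}$ into a $(\lceil e^{n\E}\rceil,F)$ state is
\begin{equation}
nFw_U(\E)+o(n).
\end{equation}
For $\E>\E_{\max}$ and large $n$, no such unitary exists.
\end{theorem}

The proof is in Appendix~\ref{app:unitary}. Note that $\E_{\max}>0$ at every finite temperature, whereas one pair of qubits cannot be entangled unitarily above a critical temperature~\cite{Huber}. At $T=0$ the theorem holds with $w_U=w$ and $\E_{\max}=\ln N_A$. The lower bound is then Eq.~\eqref{eq:lowern}, and it is attained by the pure state used in the proof of Theorem~\ref{th:main}.

\section{\label{sec:therm}The thermalization approach}

In the protocol of Refs.~\cite{Work,Gen}, an interaction $H_I$ is turned on suddenly, the system relaxes to the Gibbs state $\rho$ of $H=H_0+H_I$, and $H_I$ is turned off suddenly. The expended energy is
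\begin{equation}\label{eq:quench}
\Eexp=\Tr\left[(\tau-\rho)H_I\right].
\end{equation}

\subsection{One copy at zero temperature}

At $T=0$, $\rho$ is the ground state of $H$. As discussed in Ref.~\cite{Gen}, the zero-temperature approximation must remain valid once the interaction is on. We therefore require the gap of $H$ to be at least $\Delta$. All five Hamiltonians of Ref.~\cite{Gen} meet this requirement.

\begin{theorem}\label{th:zero}
Let $T=0$ and $0<\E\le\ln N_A$.

(a) If $H$ has the nondegenerate ground state $\ket\psi$ and a gap of at least $\Delta$, then
\begin{equation}\label{eq:c}
\Eexp\ge c(\psi):=\ev{H_0}{\psi}+\Delta\left(1-|\ip{E_0}{\psi}|^2\right).
\end{equation}
For every $\ket\psi$, equality is attained by a Hamiltonian with the same spectrum as $H_0$.

(b) The minimum $c_{\min}$ of $c$ over states with entanglement $\E$ is attained by $\sum_j\sqrt{\mu_j}\ket{E_j}$. Here $\mu_j/\mu_0=e^{-b(E_j+\Delta)}$ for $j\ge1$, and $b\ge0$ is fixed by $\E$.

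(c) $c(\psi_g)\le\frac32c_{\min}$, and no smaller constant works for all systems.

(d) Apply independent Haar-random local unitaries to any pure state with entanglement $\E$. For every integer $k\ge1$, the probability that the resulting state has $c<c(\psi_g)$ is at most
\begin{equation}\label{eq:fraction}
N_A^k\binom{N_A+k-1}{k}^{-1}\binom{N_B+k-1}{k}^{-1}.
\end{equation}
For $k=\lfloor\sqrt{N_B}\rfloor$ this is at most $ke^{2-2k}$.
\end{theorem}

The proof is in Appendix~\ref{app:zero}. The form of the states in (b) was obtained in Ref.~\cite{Gen} for one particular interaction and for targets spanned by the $\ket{E_j}$. The theorem shows that, with the shift $\Delta$, they are optimal among all targets and all admissible interactions.

To compare with Ref.~\cite{Gen}, take a target $\sum_j\sqrt{\lambda_j}\ket{E_j}$. On top of its energy, the two ``simple'' interactions of that work expend $V(1-\lambda_0)$. Their gap $V\ge\Delta$ is raised there to compensate for a degenerate first excited level. The three isospectral interactions expend, in addition to the energy,
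\begin{equation}\label{eq:old}
\sum_{j=1}^{N_A-1}\frac{\lambda_0\lambda_j}{\gamma_j\gamma_{j-1}}\,Y_j,\qquad\gamma_j=1-\sum_{i=1}^j\lambda_i,
\end{equation}
with $Y_j=E_j$, $A_j$, or $B_j$. The weights in Eq.~\eqref{eq:old} equal $\lambda_0(\gamma_j^{-1}-\gamma_{j-1}^{-1})$ and sum to $1-\lambda_0$. Our Hamiltonian expends only $\Delta(1-\lambda_0)$ and keeps the spectrum. It never costs more than any of the five. For a MEES it is strictly cheaper unless $V=\Delta$ or, respectively, all the $Y_j$ equal $\Delta$.

\subsection{Many copies at any temperature}

\begin{theorem}\label{th:main}
Let $T\ge0$, $0<\E<\ln N_A$, $0<F<1$, and $K=\lceil e^{n\E}\rceil$. Every protocol that prepares a $(K,F)$ state from $\tau^{\otimes n}$ satisfies
\begin{equation}
\Eexp\ge nFw(\E)-(T_A+T_B)h(F),
\end{equation}
with $T_X$ given by Eq.~\eqref{eq:TX}. Conversely, a single thermalization prepares such a state with
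\begin{equation}
\Eexp\le nFw(\E)+T\ln\frac1{1-F}+O(\ln n),
\end{equation}
where the last term is uniform in $F$. At $T=0$ the total Hamiltonian can be chosen with the same spectrum as the free one.
\end{theorem}

\begin{proof}
The lower bound follows from Eqs.~\eqref{eq:second} and~\eqref{eq:lowern}. In the rest of the proof, $\tau$, $H_0$, and the levels $X_j$ refer to the $n$ copies together.

For $T>0$, choose
\begin{equation}
\rho=F\omega_K+(1-F)\tau,\qquad H=-T\ln\rho .
\end{equation}
Then $\rho$ is a $(K,F)$ state and is the Gibbs state of $H$. Up to a constant, $H_I=T(\ln\tau-\ln\rho)$, so Eq.~\eqref{eq:quench} becomes
\begin{equation}
\Eexp=TD(\rho\|\tau)+TD(\tau\|\rho).
\end{equation}
By convexity, the first term is at most $F\W(\omega_K)$. Since $\rho\ge(1-F)\tau$ and the logarithm is operator monotone, the second is at most $-T\ln(1-F)$.

For $T=0$, choose $\ket\psi=\sum_{j<K}\sqrt{\lambda_j}\ket{E_j}$ with $\lambda_j=F/K+(1-F)\delta_{j0}$. This state lies in the first block of both parties, and its fidelity with $\Phi_K$ is at least $F$. Its energy is $F\W(\omega_K)$. The gap of the $n$ copies is still $\Delta$, so Theorem~\ref{th:zero}(a) gives $\Eexp\le F\W(\omega_K)+\Delta$.

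In both cases Theorem~\ref{th:block}(c) completes the proof.
\end{proof}

Taking $F=1-1/n$ shows that $w(\E)$ is the minimum work per copy with vanishing error. Quasistatic driving is not needed to reach it. For $\E\le\min_Xs_X(T)$ one has $w=2T\E$, that is, $2T\ln2$ per ebit whatever the spectra. We can now decide exactly when MEESs are optimal targets.

\begin{corollary}
For $0<\E<\ln N_A$, one has $\W(\psi_g)\ge w(\E)$. Equality holds if and only if $N_A=N_B$, the two spectra are proportional, and $\E\ge\max_Xs_X(T)$.
\end{corollary}

\begin{proof}
The reduced states $\sigma_X$ of $\ket{\psi_g}$ have entropy $\E$. Hence $\Tr(\sigma_XH_X)=T_X\E+f_X(T_X)+T_XD(\sigma_X\|\tau_X(T_X))$, and
\begin{equation}
\W(\psi_g)-w(\E)=\sum_XT_XD(\sigma_X\|\tau_X(T_X)).
\end{equation}
This vanishes only if $\sigma_X=\tau_X(T_X)$ for both parties. The $\sigma_X$ have the same nonzero eigenvalues, so this forces $N_A=N_B$, $A_j/T_A=B_j/T_B$, and $T_X=\vartheta_X\ge T$. Conversely, under the stated conditions $\sigma_X$ is the Gibbs state of entropy $\E$, and $T_X=\vartheta_X$.
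\end{proof}

The gain comes from treating the copies jointly and, for $T>0$, from leaving entropy in the block labels. It can be arbitrarily large even at $T=0$. Let $A$ be a qubit with gap $\epsilon$, and let $B$ have $g\ge2$ excited levels of energy $1$. As $\E\to\ln2$ one has $E_g\to(1+\epsilon)/2$, while $w\le\epsilon/2+\ln2/\ln g$.

\section{\label{sec:example}Comparison for a three by four system}

Consider the example of Ref.~\cite{Gen}, with spectra $\{0,2,4\}$ and $\{0,1,6,9\}$, at $T=0$ and $\E=\ln3$. Here $\Delta=1$ and $E_g=13/3$. Table~\ref{tab} lists the costs. Its first five rows follow from Eqs.~\eqref{eq:c} and~\eqref{eq:old} and the discussion between them.

\begin{table}[h]
\caption{\label{tab}Energy expended per copy to generate the entanglement $\ln3$ per copy with unit fidelity.}
\begin{ruledtabular}
\begin{tabular}{lc}
Interaction & Cost\\ \hline
Ref.~\cite{Gen}, isospectral, $Y=E$ & $59/6$\\
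Ref.~\cite{Gen}, isospectral, $Y=B$ & $15/2$\\
Ref.~\cite{Gen}, isospectral, $Y=A$ & $20/3$\\
Ref.~\cite{Gen}, simple ones ($V\ge1$) & $(13+2V)/3$\\
Optimal isospectral, one copy & $5$\\
Optimal isospectral, two copies & $83/18$\\
Optimal isospectral, $n\to\infty$ & $<7/2$
\end{tabular}
\end{ruledtabular}
\end{table}

For two copies, the nine levels of $A$ have mean $4$, and the lowest nine levels of $B$ are $0,1,1,2,6,6,7,7,9$. Equation~\eqref{eq:c} gives the total $4+13/3+8/9=83/9$.

For many copies, $A$ contributes $2$ per copy. By Lemma~\ref{lem:count} of Appendix~\ref{app:block}, $B$ contributes at most $u_B(\vartheta_B)$ in the limit. This total is optimal, by Theorem~\ref{th:lower} with $F=1$, $T_B=\vartheta_B$, and $T_A\to\infty$. The populations $(\frac12,\frac13,\frac19,\frac1{18})$ have energy $3/2$ and entropy $\frac59\ln2+\frac23\ln3>\ln3$, so $u_B(\vartheta_B)<3/2$. The whole cost is thus below $7/2$, which is less than the energy of the MEES alone.

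Finally, Eq.~\eqref{eq:fraction} with $k=3$ shows that, at any entanglement, at most a fraction $27/200$ of the single-copy states is cheaper than the MEES.

\section{\label{sec:concl}Conclusions}

We have determined the minimum work needed to generate distillable entanglement between many copies of two finite systems, at any temperature and fidelity. One thermalization attains it up to a logarithmic term. We have also found the asymptotic optimum for unitary protocols, and the exact optimum for one thermalization of one copy at zero temperature.

For a single copy at $T>0$, our solution is exact only for error-free extraction without communication. With communication, Theorems~\ref{th:lower} and~\ref{th:block} give bounds that need not coincide. Moreover, our optimal interactions couple all the copies, and we have not bounded the time needed to thermalize. The cost under constraints on locality and time remains open.

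\appendix

\section{\label{app:lower}Proof of the lower bound}

Let $\|\cdot\|_p$ be the Schatten norm, and let $\Gamma$ be transposition on $B$ in the energy basis. We use four standard facts.

(i) Let $\Lambda$ be an LOCC or completely PPT-preserving channel. Then $M=\Lambda^\dagger(\Phi_K)$ satisfies $0\le M\le\Id$ and $\|M^\Gamma\|_\infty\le1/K$~\cite{Rains}.

(ii) Let $G(z)$ be an entire matrix function, bounded on the strip $0\le\Re z\le1$. If $\|G(iy)\|_\infty\le C$ and $\|G(1+iy)\|_2\le C$ for all real $y$, then $\|G(2/p)\|_p\le C$ for $p\ge2$. This is the three-lines theorem for Schatten norms~\cite{Beigi}.

(iii) For Hermitian $P,Q$ and $p\ge1$, one has $\|e^{P+Q}\|_p\le\|e^{P/2}e^Qe^{P/2}\|_p$~\cite{Hiai}.

(iv) For Hermitian $Q$, one has $D(\rho\|\tau)\ge\Tr(\rho Q)-\ln\Tr e^{\ln\tau+Q}$, by the Gibbs variational principle.

\begin{lemma}\label{lem:norm}
Let $T_A,T_B\ge t>0$, $\Theta=T_A+T_B$, and $p=\Theta/t$. For every operator $M$,
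\begin{multline}
\left\|e^{-H_0/2\Theta}Me^{-H_0/2\Theta}\right\|_p\\
\le e^{-[f_A(T_A)+f_B(T_B)]/\Theta}\,\|M^\Gamma\|_\infty .
\end{multline}
\end{lemma}

\begin{proof}
Put $\sigma_X=\tau_X(T_X)$ and $R_a=\sigma_A^{a/2}\otimes\sigma_B^{(1-a)/2}$. The claim is equivalent to
\begin{equation}\label{eq:RMR}
\|R_aMR_a\|_p\le\|M^\Gamma\|_\infty
\end{equation}
for $a=T_A/\Theta$. We prove Eq.~\eqref{eq:RMR} in two extreme cases and then interpolate.

First take $p=2$ and $a=1/2$. The map $\Gamma$ preserves the $2$-norm, and $(R_aMR_a)^\Gamma=R_aM^\Gamma R_a$ because $R_a$ is diagonal. H\"older's inequality bounds the left side of Eq.~\eqref{eq:RMR} by $\|R_{1/2}\|_4^2\|M^\Gamma\|_\infty=\|M^\Gamma\|_\infty$.

Next take $p=\infty$ and any $a\in[0,1]$. For a vector $\ket\psi$, let $C_\psi$ be its $N_A\times N_B$ matrix of coefficients. Up to a permutation of columns, $(\dyad{\psi}{\phi})^\Gamma$ equals $C_\psi\otimes C_\phi^\dagger$. Therefore
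\begin{equation}\label{eq:pure}
|\mel{\phi}{M}{\psi}|\le\|M^\Gamma\|_\infty\|C_\psi\|_1\|C_\phi\|_1 .
\end{equation}
If $\ket\psi$ is a unit vector, then $R_a\ket\psi$ has the matrix $\sigma_A^{a/2}C_\psi\sigma_B^{(1-a)/2}$. By H\"older's inequality, its trace norm is at most
\begin{equation}
\|\sigma_A^{a/2}\|_{2/a}\,\|C_\psi\|_2\,\|\sigma_B^{(1-a)/2}\|_{2/(1-a)}=1 .
\end{equation}
Applying Eq.~\eqref{eq:pure} to $R_a\ket\psi$ and $R_a\ket\phi$ proves this case.

In the lemma, $p=2$ implies $T_A=T_B=t$, which is the first case. For $p>2$, set
\begin{equation}
a_0=\frac{T_A-t}{\Theta-2t}\in[0,1],\qquad a(z)=(1-z)a_0+\frac z2,
\end{equation}
and $G(z)=R_{a(z)}MR_{a(z)}$. The imaginary part of $a(z)$ only multiplies $G$ by unitaries on the left and on the right. The two extreme cases therefore give the hypotheses of (ii). Since $a(2/p)=T_A/\Theta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
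Let $T>0$ and $p=\Theta/T$. Take $M$ as in (i), with $\Tr(\rho M)\ge F$. Let $L$ be the bracket in Eq.~\eqref{eq:lower}, and put $q=e^{-L/\Theta}$. Since $\tau^{1/p}=e^{(f_0-H_0)/\Theta}$, Lemma~\ref{lem:norm} with $t=T$ gives
\begin{equation}
\|\tau^{1/2p}M\tau^{1/2p}\|_p\le q .
\end{equation}
For $r>0$, let $Q=p\ln(\Id+rM)$. By (iii) and the triangle inequality,
\begin{equation}
\Tr e^{\ln\tau+Q}\le\|\tau^{1/2p}(\Id+rM)\tau^{1/2p}\|_p^p\le(1+rq)^p .
\end{equation}
Concavity of the logarithm and $0\le M\le\Id$ give $Q\ge p\ln(1+r)M$. Inserting both estimates in (iv) and multiplying by $T$, we obtain
\begin{equation}
\W(\rho)\ge\Theta\left[F\ln(1+r)-\ln(1+rq)\right].
\end{equation}
For $F<1$, choose $r=F/[(1-F)q]$ and use $\ln(1+r)\ge\ln r$. The right side is then at least $\Theta[F\ln(1/q)-h(F)]=FL-\Theta h(F)$. For $F=1$, let $r\to\infty$. The case $T=0$ follows by letting $T\to0$ with $\rho$, $T_A$, and $T_B$ fixed.
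\end{proof}

\section{\label{app:block}Cost of the block states}

In the next lemma, $X$ may be $A$, $B$, or the whole system $S$.

\begin{lemma}\label{lem:count}
For fixed $t>0$ and large $n$, the Hamiltonian of $n$ copies of $X$ has at least $e^{ns_X(t)}$ levels of energy at most $nu_X(t)+O(\ln n)$.
\end{lemma}

\begin{proof}
Write $N=N_X$ and $s=s_X(t)<\ln N$. Mix the Gibbs populations with the uniform distribution, giving the latter the weight $(N+1)\ln n/[n(\ln N-s)]$. By concavity, the entropy becomes at least $s+(N+1)\ln n/n$. Round the populations to multiples of $1/n$. They stay bounded away from zero, so the entropy changes by $O(1/n)$. Call the new entropy $s'$. At least $(n+1)^{-N}e^{ns'}$ product eigenvectors have these occupation frequencies~\cite{Cover}, and this number exceeds $e^{ns}$ for large $n$. All of them have energy $nu_X(t)+O(\ln n)$.
\end{proof}

Let $K=\lceil e^{n\E}\rceil$ and $s_X(t)\ge\E$, and define
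\begin{equation}\label{eq:m}
m_X=\max\{1,\lfloor e^{ns_X(t)}/K\rfloor\}\ge\tfrac14e^{n[s_X(t)-\E]} .
\end{equation}
Since $Km_X\le\lceil e^{ns_X(t)}\rceil$, all the levels in the first $m_X$ blocks have energy at most $nu_X(t)+O(\ln n)$.

\begin{proof}[Proof of Theorem~\ref{th:block}]
(a) The reduced states of $\omega_K$ are uniform within each block, and $S(\omega_K)=S(\tilde\tau_A)+S(\tilde\tau_B)$. This gives the value of $\W(\omega_K)$.

Suppose that local channels map $\rho$ to $\Phi_K$. Since $\Phi_K$ is pure, their isometric dilations map $\rho$ to $\Phi_K\otimes\xi$ for some state $\xi$ of the two environments. Thus $S(\rho)\le S(\xi_A)+S(\xi_B)$. Let $x_m$ be the nonzero eigenvalues of $\xi_X$ in decreasing order. The nonzero eigenvalues of $\rho_X$ are the $x_m/K$, each repeated $K$ times. The energy is least when larger populations occupy lower levels, so
\begin{equation}
\Tr(\rho_XH_X)-TS(\xi_X)\ge\sum_mx_m(\tilde X_m+T\ln x_m)\ge\tilde f_X .
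\end{equation}
Summing over $X$ proves minimality.

(b) The number $\tilde X_m$ is at most every level in block $m+1$, whether that block is complete or not. Hence $K\sum_me^{-\tilde X_m/T}\ge\sum_{j\ge K}e^{-X_j/T}$. This is the inequality $\tilde f_X-f_X(T)\le T\ln K-T\ln(1-\pi_X)$.

(c) Use Eq.~\eqref{eq:m} with $t=T_X$, and keep only the first $m_X$ blocks in the sum defining $\tilde f_X$. This gives
\begin{equation}
\tilde f_X\le n\left\{u_X(T_X)-T[s_X(T_X)-\E]\right\}+O(\ln n).
\end{equation}
Either $T_X=T$ or $s_X(T_X)=\E$. In both cases the expression in braces equals $T_X\E+f_X(T_X)$.
\end{proof}

\section{\label{app:unitary}Proof of Theorem~\ref{th:unitary}}

Here $H_0$ denotes the Hamiltonian of the $n$ copies. For $0<\delta<s_0$, call an eigenvector of $\tau^{\otimes n}$ typical if its eigenvalue lies between $e^{-n(s_0+\delta)}$ and $e^{-n(s_0-\delta)}$. There are at most $e^{n(s_0+\delta)}$ typical eigenvectors, and their total weight tends to one~\cite{Cover}.

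Put $x^*=u_A(T_A^*)+u_B(T_B^*)>u_0$ and $\Theta=T_A^*+T_B^*$. For each $X$, either $T_X^*=T^*$ or $s_X(T_X^*)=\E$. Together with Eq.~\eqref{eq:Tstar}, this gives
\begin{equation}\label{eq:xstar}
x^*=T^*s_0+\Theta\E+f_A(T_A^*)+f_B(T_B^*).
\end{equation}

\emph{Lower bound.} Let $\rho=U\tau^{\otimes n}U^\dagger$ be a $(K,F)$ state, with $M$ as in fact (i). Let $\rho'\le\rho$ be the image of the typical part of $\tau^{\otimes n}$, so that $\Tr(\rho-\rho')\to0$. Let $\Pi_x$ be the projector onto energies at most $nx$.

Set $p=\Theta/T^*$ and $1/p'=1-1/p$. The bound on the typical eigenvalues gives $\|\rho'\|_{p'}\le e^{-n(s_0-\delta)/p}$. Also $\|\Pi_xe^{H_0/2\Theta}\|_\infty\le e^{nx/2\Theta}$. H\"older's inequality, Lemma~\ref{lem:norm} with $t=T^*$, and Eq.~\eqref{eq:xstar} then yield
\begin{equation}
\Tr(\rho'\Pi_xM\Pi_x)\le e^{n(x-x^*+T^*\delta)/\Theta}.
\end{equation}
For $x=x_2:=x^*-2T^*\delta$, it follows that $\Tr(\rho\Pi_xM\Pi_x)\to0$. The triangle inequality for $\|M^{1/2}\rho^{1/2}\|_2$ gives
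\begin{equation}
\sqrt F\le\sqrt{\Tr(\rho\Pi_xM\Pi_x)}+\sqrt{\Tr[\rho(\Id-\Pi_x)]} .
\end{equation}
Hence the energy exceeds $nx_2$ with probability at least $F-o(1)$.

Next, $\Tr\Pi_x\le e^{n(x-f_0)/T}$, so $\Tr(\rho'\Pi_x)\le e^{n(x-u_0+T\delta)/T}$. The energy therefore exceeds $nx_1$, where $x_1:=u_0-2T\delta$, with probability $1-o(1)$. For small $\delta$ we have $0<x_1<x_2$. Since $H_0\ge0$,
\begin{equation}
\Tr(\rho H_0)/n\ge x_1+F(x_2-x_1)-o(1),
\end{equation}
uniformly in $U$. Letting $\delta\to0$ proves the lower bound.

\emph{Attainability.} Fix $\epsilon>0$, and take $m_X$ from Eq.~\eqref{eq:m} with $t=T_X^*+\epsilon$. By Eq.~\eqref{eq:Tstar}, $m_Am_B\ge e^{n(s_0+\delta)}$ for small $\delta$ and large $n$. By Lemma~\ref{lem:count} for $S$ with $t=T+\epsilon$, there is also a subspace $\mathcal L$ of dimension at least $e^{n(s_0+\delta)}$, on which the energy is at most $nu_S(T+\epsilon)+O(\ln n)$.

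Each typical eigenvalue is exponentially small. We can therefore choose a set $J$ of typical eigenvectors with total weight between $F$ and $F+o(1)$. Map them to distinct vectors
\begin{equation}
\frac1{\sqrt K}\sum_{r=0}^{K-1}\ket{A_{mK+r}B_{m'K+r}},\quad m<m_A,\ m'<m_B .
\end{equation}
The part of $\mathcal L$ orthogonal to these images has dimension at least $\dim\mathcal L-|J|$. Map the other typical eigenvectors isometrically into it, and complete the map to a unitary.

Discarding the block labels gives fidelity at least $F$. The atypical eigenvectors contribute $o(n)$ to the energy. The final energy per copy is thus at most
\begin{equation}
F\sum_Xu_X(T_X^*+\epsilon)+(1-F)u_S(T+\epsilon)+o(1).
\end{equation}
Subtracting $u_0$ and letting $\epsilon\to0$ gives $Fw_U(\E)$.

\emph{Rates above $\E_{\max}$.} Equation~\eqref{eq:pure} gives $\|M\|_\infty\le N_A^n/K$, which vanishes if $\E>\ln N_A$. Also, $\|M\|_2=\|M^\Gamma\|_2\le N_S^{n/2}/K$ and $\|\rho'\|_2\le e^{-n(s_0-\delta)/2}$. Hence, for small $\delta$, $\Tr(\rho'M)\to0$ if $2\E>\ln N_S-s_0$. In both cases the fidelity tends to zero. \hfill$\square$

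\section{\label{app:zero}Proof of Theorem~\ref{th:zero}}

(a) Shift $H$ so that $H\ket\psi=0$, which does not change Eq.~\eqref{eq:quench}. Then
\begin{equation}
\Eexp=\ev{H_0}{\psi}+\ev{H}{E_0}.
\end{equation}
The gap condition reads $H\ge\Delta(\Id-\dyad\psi)$, and Eq.~\eqref{eq:c} follows.

For equality, write $\ket{E_0}=\alpha\ket\psi+\alpha'\ket\chi$, where $\ket\chi$ is a unit vector orthogonal to $\ket\psi$. Let $\ket e$ be an eigenvector of $H_0$ with energy $\Delta$. Take $H=UH_0U^\dagger$, with any unitary such that $U\ket{E_0}=\ket\psi$ and $U\ket e=\ket\chi$. Then $\ev{H}{E_0}=\Delta|\alpha'|^2$, as required.

(b) Let $\mu_j$ be the squared Schmidt coefficients of $\ket\psi$ in decreasing order. Then $\ev{H_0}{\psi}\ge\sum_j\mu_jE_j$ and $|\ip{E_0}{\psi}|^2\le\mu_0$. Hence $c(\psi)\ge\sum_{j\ge1}\mu_j(E_j+\Delta)$, with equality for $\sum_j\sqrt{\mu_j}\ket{E_j}$. At fixed entropy, this sum is minimized by the stated Gibbs distribution.

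(c) Since $E_1\ge2\Delta$, the MEES satisfies $\Delta(1-\lambda_0)\le E_g/2$. Thus $c(\psi_g)\le\frac32E_g\le\frac32c_{\min}$.

For sharpness, give both parties the levels $0$, $1$, and $R$, with multiplicities $1$, $g$, and $g^{R-1}$, where $R\ge3$ is an integer. Take $\E=\frac12\ln g$. Consider states $\sum_j\sqrt{\mu_j}\ket{E_j}$ that are uniform within each level, with total weights $p_1$ and $p_2$ on the two excited levels. Their entanglement lies between $[p_1+(R-1)p_2]\ln g$ and this value plus $\ln3$. Their cost is $3p_1+(2R+1)p_2$.

The MEES has this form. Both $E_g$ and $c_{\min}$ increase with $\E$. Comparison with $(p_1,p_2)=(\frac12,0)$ shows that the MEES has $p_1+Rp_2\le\frac12$, while its entanglement requires $p_1+(R-1)p_2\ge\frac12-\ln3/\ln g$. As $g\to\infty$, therefore, $p_2\to0$, $p_1\to\frac12$, and $c(\psi_g)\to\frac32$. The choice $p_1=0$, $p_2=1/(2R-2)$ gives $c_{\min}\le(2R+1)/(2R-2)$, which tends to $1$ as $R\to\infty$.

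(d) A state with entanglement $\E$ has energy at least $E_g$. To be cheaper than the MEES, it must therefore have $y:=|\ip{E_0}{\psi}|^2>\lambda_0\ge1/N_A$. For a Haar-random unit vector $\ket v$ in dimension $N$, the average of $(\dyad v)^{\otimes k}$ is the projector onto the symmetric subspace divided by $\binom{N+k-1}{k}$. Applying this to both parties shows that the average of $y^k$ is at most $\binom{N_A+k-1}{k}^{-1}\binom{N_B+k-1}{k}^{-1}$. Markov's inequality gives Eq.~\eqref{eq:fraction}.

Since $\binom{N+k-1}{k}\ge N^k/k!$, this bound is at most $(k!)^2/N_B^k$. For $k=\lfloor\sqrt{N_B}\rfloor$, the estimate $k!\le e\sqrt k\,(k/e)^k$ gives $ke^{2-2k}$. \hfill$\square$

The argument for (d) does not use the value of $\Delta$. It therefore also applies to the simple interaction of Ref.~\cite{Gen}, for any $V>0$.

\end{document}
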